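\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}

\newcommand{\Prob}{\operatorname{Pr}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}

\begin{document}

\title[Zeros of conditional Gaussian analytic functions]
{Zeros of conditional Gaussian analytic functions and ratios of Poisson arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi(z)=\sum_{k\ge0}c_kz^k$ have independent standard complex normal coefficients. Fyodorov, Khoruzhenko and Prellberg used random sub-unitary matrices to find the conditional law, given $\varphi(0)$, of the absolute squares of the zeros of $\varphi$. We give a short self-contained proof of their theorem. It shows that, given $|\varphi(0)|^2=t$, the absolute squares are distributed as the ratios of consecutive arrival times of a Poisson process started at $t$. Their formula then follows from one exponential integral and a geometric series. We also obtain their precise large deviation estimate for the number of zeros in a disc, with Taylor's formula in place of their integral representation of $q$-series.
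\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conditioned Gaussian power series}
Let $c_0,c_1,\ldots$ be independent standard complex normals, and put
\begin{align*}
\varphi(z)=\sum\nolimits_{k\ge0}c_kz^k,\qquad \varphi_a(z)=a+\sum\nolimits_{k\ge1}c_kz^k .
\end{align*}
Both series converge almost surely in the unit disc $\D$, and conditioning on $\varphi(0)=a$ means replacing $\varphi$ by $\varphi_a$. For a function $f\not\equiv0$ analytic in $\D$ we write
\begin{align*}
\cQ(f)=\{|z|^2:\ z\in\D,\ f(z)=0\},
\end{align*}
with points repeated according to multiplicity. We set $\cQ=\cQ(\varphi)$ and $\cQ_a=\cQ(\varphi_a)$.

Peres and Vir\'ag \cite{PV} proved that the zeros of $\varphi$ are determinantal and that $\cQ$ has the law of a family of independent Beta$(j,1)$ variables, $j\ge1$. Conditioning on $\varphi(0)=a\ne0$ complicates this picture. Forrester and Ipsen \cite{FI} realised the zeros of $\varphi_a$ as a limit of eigenvalues of the sub-unitary matrices introduced by Fyodorov \cite{F}. Building on this, Fyodorov, Khoruzhenko and Prellberg \cite{FKP} computed the probability generating functional of $\cQ_a$. That formula is the main theorem of \cite{FKP}, and the asymptotic results of that paper rest on it.

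Our purpose is to prove the formula from first principles, under the same hypotheses and for every $a\in\mathbb{C}$. The only inputs are textbook facts: the theorems of Rouch\'e and Hurwitz, the Jacobian of the map from roots to coefficients, the law of large numbers, and the basic properties of weak convergence.

\subsection{Main results}
For a function $h$ of bounded variation on $[0,1]$, let $V_h(q)$ be its total variation on $[0,q]$. Stieltjes integrals over $[0,1]$ include jumps at the endpoints, and integrands are extended by continuity to points where a variable vanishes. Let $N_q$ be the number of points of $\cQ$ in $[0,q]$, and let $(q;q)_m=\prod_{j=1}^m(1-q^j)$.

\begin{theorem}[{\cite[Theorem 1.1]{FKP}}]\label{thm:pgfl}
Let $h$ be of bounded variation on $[0,1]$, with
\begin{align}\label{cond}
h(1)=0,\qquad \int_0^1\frac{dV_h(q)}{1-q}<\infty .
\end{align}
Then for every $a\in\mathbb{C}$, writing $Q_j=q_1\cdots q_j$,
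\begin{align}\label{pgfl}
\E\prod_{q\in\cQ_a}(1+h(q))
=1+\sum_{k=1}^\infty(-1)^k\int_{[0,1]^k}\frac{e^{|a|^2(1-1/Q_k)}}{Q_k}\prod_{j=1}^k\frac{Q_j}{1-Q_j}\,dh(q_1)\cdots dh(q_k).
\end{align}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{FKP}}]\label{thm:count}
For $0<q<1$ and $a,x\in\mathbb{C}$,
\begin{align}\label{mgf}
\E\big\{(1+x)^{N_q}\,\big|\,\varphi(0)=a\big\}&=\sum_{m=0}^\infty\frac{x^mq^{\binom m2}}{(q;q)_m}\,e^{|a|^2(1-q^{-m})},\\
\label{pmf}
\Prob\{N_q=k\,|\,\varphi(0)=a\}&=\sum_{m=k}^\infty(-1)^{m-k}\binom mk\frac{q^{\binom m2}}{(q;q)_m}\,e^{|a|^2(1-q^{-m})}.
\end{align}
\end{theorem}

We derive both from an explicit description of $\cQ_a$, which we have not seen stated elsewhere. Given a starting value $S_0\ge0$, define
\begin{align}\label{R}
S_j=S_0+|c_1|^2+\cdots+|c_j|^2,\qquad R_j=\frac{S_{j-1}}{S_j},\qquad j\ge1 .
\end{align}
The $|c_j|^2$ are independent standard exponentials, so the $S_j$ are the arrival times of a unit rate Poisson process started at $S_0$.

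\begin{theorem}\label{thm:ratio}
For every $a\in\mathbb{C}$, the point process $\cQ_a$ has the same law as $\{R_j\}_{j\ge1}$ with $S_0=|a|^2$.
\end{theorem}

Section \ref{sec:2} contains the complete proofs of Theorems \ref{thm:pgfl}--\ref{thm:ratio}.

\begin{remark}
Each $R_j$ increases with $S_0$, so $N_q$ decreases stochastically as $|a|$ grows. As $a\to0$ we have $R_1/|a|^2\to|c_1|^{-2}$, while the other ratios stay away from zero. This is the Fr\'echet limit of \cite[Theorem 1.7(a)]{FKP}.
\end{remark}

We also give a short proof of the precise large deviation theorem of \cite{FKP}. The remaining asymptotic results of that paper, such as the hole probability, are not revisited. Put
\begin{align*}
P_k(q)=\Prob\{N_q=k\},\qquad P_k(t;q)=\Prob\{N_q=k\,|\,|\varphi(0)|^2=t\}.
\end{align*}
Let $\Li_2$ be the dilogarithm and $W_0,W_{-1}$ the real branches of the Lambert function.

\begin{theorem}[{\cite[Theorem 1.13]{FKP}}]\label{thm:ld}
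Let $s,t>0$ be fixed. Put $z_s=\exp(s+W(-se^{-s}))$, where $W=W_{-1}$ if $s<1$ and $W=W_0$ if $s\ge1$, and
\begin{align*}
\Psi(s)=\log z_s+\frac1s\Li_2(1-z_s),\qquad A(s)=\sqrt{\frac{\log z_s}{2(z_s-s)}},
\end{align*}
with $A(1)=1$ by continuity. Then, as $k\to\infty$,
\begin{align}\label{ld1}
P_k(e^{-s/k})&=\frac{A(s)}{\sqrt{\pi k}}\,e^{-k\Psi(s)}\big(1+O(1/k)\big),\\
\label{ld2}
P_k(t;e^{-s/k})&=z_se^{t(1-z_s)}P_k(e^{-s/k})\big(1+O(1/k)\big).
\end{align}
\end{theorem}

The proof is in Section \ref{sec:3}.

\subsection{Relation to the random matrix approach}
The only earlier proof of Theorem \ref{thm:pgfl} known to us is that of \cite{FKP}. It quotes the joint eigenvalue density of $U\diag(\sqrt\tau,1,\ldots,1)$ for Haar unitary $U$ \cite{F}, and the limit theorem of \cite{FI}, of which other proofs now exist \cite{Fares,LLN}. The density contains a $\delta$-function. This is removed by a Mellin transform in $\tau$, and the limit of large dimension is then taken under the inversion integral. The case $a=0$ is deduced separately from \cite{PV}.

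Our proof needs none of these steps, because we condition last. The value at the origin is a rescaled product of the absolute squares. When independent beta variables are written as the ratios \eqref{R}, this product telescopes to $S_0$, and conditioning amounts to fixing $S_0$. The device is classical. It is equivalent to Kendall's theorem \cite{Kendall} that a Yule process conditioned on its limit is a time-changed Poisson process.

The unconditional ingredients are known, and we prove them so that no part of the work is left to a citation. The zeros of the polynomial in Lemma \ref{lem:uniform} form the truncated unitary ensemble of \.Zyczkowski and Sommers \cite{ZS}. That lemma, with its change of variables, is the case $\beta=2$ of a result of Killip and Kozhan \cite[Theorem 6.1]{KK}. The limit in Lemma \ref{lem:limit} is due to Krishnapur \cite{K}. Li, Liu and Najnudel \cite{LLN} proved it by iterating the Szeg\H{o} recursion, using the convergence of the reversed polynomials and a tightness argument. We use a variant of that expansion, for which the bound $|B|\le1$ on Blaschke products suffices. The angular averaging in Section \ref{sec:2.3} is Kostlan's \cite{Kostlan}. That $|\varphi(0)|$ is a renormalised product of the moduli of the zeros was shown in \cite[Theorem 6]{PV}; see \cite{FGHZ} for a treatment through Blaschke products and beta variables.

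\section{The law of the absolute squares of zeros}\label{sec:2}

Analytic functions on $\D$ carry the topology of locally uniform convergence, and point configurations in $[0,1)$ carry the vague topology. By Hurwitz's theorem, $f\mapsto\cQ(f)$ is continuous at every $f\not\equiv0$.

\subsection{Ratios of arrival times and their generating functional}

\begin{lemma}\label{lem:ratio}
If $S_0=t\ge0$, then for $u_1,\ldots,u_n\in[0,1]$
\begin{align}\label{cdf}
\Prob\{R_1\le u_1,\ldots,R_n\le u_n\}=e^{t\left(1-\frac1{u_1\cdots u_n}\right)}\prod_{j=1}^nu_j^{j-1}.
\end{align}
If $S_0=|c_0|^2$, then the $R_j$ are independent and $R_j$ has density $ju^{j-1}$ on $[0,1]$.
\end{lemma}

\begin{proof}
By right continuity we may assume that all $u_j>0$. We use induction on $n$, the case $n=0$ being trivial. The event $R_1\le u_1$ is $S_1\ge t/u_1$. The variable $S_1$ has density $e^{t-v}$ on $v>t$, and given $S_1=v$ the sequence $R_2,R_3,\ldots$ is distributed as \eqref{R} started at $v$. With $U=u_2\cdots u_n$, the probability in \eqref{cdf} is therefore
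\begin{align*}
\int_{t/u_1}^\infty e^{t-v}\,e^{v(1-1/U)}\,dv\;\prod_{j=2}^nu_j^{j-2}
=e^{t-t/(u_1U)}\,U\prod_{j=2}^nu_j^{j-2},
\end{align*}
as claimed. Integrating \eqref{cdf} against $e^{-t}dt$ gives $\prod_ju_j^{j}$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pgfl} and \ref{thm:count}, given Theorem \ref{thm:ratio}]
Let $S_0=t=|a|^2$. Since $h(1)=0$, we have $h(u)=-\int_0^1\mathbf{1}\{u\le q\}\,dh(q)$ for $u=0$ and for all but countably many $u\in(0,1)$. No $R_j$ has an atom outside $0$, so this holds almost surely at $u=R_j$. By Fubini's theorem and \eqref{cdf}, with the unused $u_j$ set to $1$,
\begin{align}\label{term}
\E\prod_{i=1}^kh(R_{j_i})=(-1)^k\int_{[0,1]^k}e^{t(1-1/Q_k)}\prod_{i=1}^kq_i^{j_i-1}\,dh(q_1)\cdots dh(q_k)
\end{align}
for $j_1>\cdots>j_k\ge1$. The exponential is at most $1$, so the same computation with $dV_h$ gives
\begin{align*}
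\E\prod_{j\ge1}\big(1+|h(R_j)|\big)\le\prod_{j\ge1}\Big(1+\int_0^1q^{j-1}dV_h(q)\Big)\le\exp\int_0^1\frac{dV_h(q)}{1-q}<\infty .
\end{align*}
Hence we may expand $\prod_j(1+h(R_j))$, take expectations term by term, and sum under the integral sign in \eqref{term}. In terms of the gaps $d_i=j_i-j_{i+1}\ge1$, where $j_{k+1}=0$, we have $\prod_iq_i^{j_i}=\prod_iQ_i^{d_i}$. Thus
\begin{align*}
\sum_{j_1>\cdots>j_k\ge1}\ \prod_{i=1}^kq_i^{j_i-1}=\frac1{Q_k}\prod_{i=1}^k\frac{Q_i}{1-Q_i},
\end{align*}
which proves \eqref{pgfl}.

For $h=x\mathbf{1}_{[0,q]}$ we have $dh=-x\delta_q$, and \eqref{pgfl} becomes \eqref{mgf}. Both sides of \eqref{mgf} are entire in $y=1+x$, and comparing coefficients of $y^k$ gives \eqref{pmf}.
\end{proof}

\subsection{Uniform random polynomials and their Blaschke products}
Let $\Omega_n$ be the set of monic polynomials of degree $n$ with all zeros in $\D$. Through the coefficients we regard it as a bounded open subset of $\mathbb{C}^n$. For monic $p$ of degree $n$ put $p^*(z)=z^n\overline{p(1/\bar z)}$, so that $p^*(0)=1$ and $|p^*|=|p|$ on the unit circle.

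Let $\alpha_1,\alpha_2,\ldots$ be independent, with $\alpha_n$ having density $\frac n\pi(1-|\alpha|^2)^{n-1}$ on $\D$. Define $p_n$ by the Szeg\H{o} recursion
\begin{align}\label{szego}
p_0=1,\qquad p_n=zp_{n-1}+\alpha_np_{n-1}^* .
\end{align}

\begin{lemma}\label{lem:uniform}
The polynomial $p_n$ is uniformly distributed on $\Omega_n$.
\end{lemma}

\begin{proof}
The formulas
\begin{align*}
p=zr+\alpha r^*\qquad\text{and}\qquad\alpha=p(0),\quad zr=\frac{p-\alpha p^*}{1-|\alpha|^2}
\end{align*}
are mutually inverse. By Rouch\'e's theorem, applied in each direction, they give a bijection between pairs $(\alpha,r)\in\D\times\Omega_{n-1}$ and polynomials $p\in\Omega_n$.

Write $r=z^{n-1}+\sum_{j\le n-2}v_jz^j$. The constant coefficient of $p$ is $\alpha$, and the next $n-1$ coefficients form the vector $v+Lv$, where $Lv=\alpha(\bar v_{n-2},\ldots,\bar v_0)$. The real-linear map $L$ satisfies $L^2=|\alpha|^2I$ and $L(iv)=-iLv$. So its eigenvalues are $|\alpha|$ and $-|\alpha|$, each taken $n-1$ times, and the Jacobian of the bijection is
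\begin{align*}
\det(I+L)=(1-|\alpha|^2)^{n-1}.
\end{align*}
This is proportional to the density of $\alpha_n$, and the lemma follows by induction.
\end{proof}

If $z_1,\ldots,z_n$ are the zeros of $p_n$, then
\begin{align*}
B_n(z):=\frac{p_n(z)}{p_n^*(z)}=\prod_{i=1}^n\frac{z-z_i}{1-\bar z_iz},\qquad\text{so that }|B_n|\le1\text{ on }\D .
\end{align*}

\begin{lemma}\label{lem:limit}
As $n\to\infty$, the function $\sqrt n\,B_n$ converges in law to $\varphi$.
\end{lemma}

\begin{proof}
By \eqref{szego}, $p_m^*=p_{m-1}^*+\bar\alpha_mzp_{m-1}$. Hence $B_m(1+\bar\alpha_mzB_{m-1})=\alpha_m+zB_{m-1}$, that is, $B_m=\alpha_m+z(1-\bar\alpha_mB_m)B_{m-1}$. Iterating, with $\alpha_0=B_0=1$,
\begin{align}\label{unroll}
\sqrt n\,B_n(z)=\sum_{j=0}^n\sqrt n\,\alpha_{n-j}\,z^j\prod_{m=n-j+1}^n\big(1-\bar\alpha_mB_m(z)\big).
\end{align}
For $m\ge1$ the variable $\alpha_m$ is rotation invariant and $\Prob\{|\alpha_m|^2>u\}=(1-u)^m$. So for fixed $J$ the vector $(\sqrt n\,\alpha_{n-j})_{j\le J}$ converges in law to $(c_j)_{j\le J}$. Since $|B_m|\le1$, the corresponding products in \eqref{unroll} tend to $1$ in probability, uniformly on $\D$. The sum of the terms with $j\le J$ thus converges in law to $\sum_{j\le J}c_jz^j$.

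Next, $\E|\alpha_m|\le(\E|\alpha_m|^2)^{1/2}=(m+1)^{-1/2}$ for $m\ge0$. By $|B_m|\le1$ and independence, the supremum of the modulus of the $j$-th term over $|z|\le\rho<1$ has expectation at most
\begin{align*}
\rho^j\sqrt{\frac n{n-j+1}}\prod_{m=n-j+1}^n\big(1+m^{-1/2}\big)\le\rho^j\sqrt{j+1}\;e^{2\sqrt j}.
\end{align*}
This bound is summable in $j$ and does not depend on $n$. The terms with $j>J$ are therefore negligible as $J\to\infty$, uniformly in $n$, and the lemma follows.
\end{proof}

\subsection{Conditioning: proof of Theorem \ref{thm:ratio}}\label{sec:2.3}
The map from roots to coefficients has real Jacobian $\prod_{i<j}|z_i-z_j|^2$. By Lemma \ref{lem:uniform}, the zeros of $p_n$, listed in random order, therefore have density on $\D^n$ proportional to
\begin{align*}
\Big|\sum_{\sigma}\operatorname{sgn}(\sigma)\prod_{i=1}^nz_i^{\sigma(i)-1}\Big|^2,
\end{align*}
where $\sigma$ runs over the permutations of $1,\ldots,n$. Integration over the arguments of the $z_i$ removes the cross terms, so the variables $u_i=|z_i|^2$ have density proportional to $\sum_\sigma\prod_iu_i^{\sigma(i)-1}$. By Lemma \ref{lem:ratio}, this is the law of $R_1,\ldots,R_n$ in random order when $S_0=|c_0|^2$. Since $|B_n(0)|^2=u_1\cdots u_n$ and $R_1\cdots R_n=S_0/S_n$,
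\begin{align*}
\big(n|B_n(0)|^2,\ \cQ(B_n)\big)\eqd\big(nS_0/S_n,\ \{R_j\}_{j\le n}\big).
\end{align*}
Let $n\to\infty$. On the left we use Lemma \ref{lem:limit} and Hurwitz's theorem. On the right, $S_n/n\to1$ almost surely, and so also $R_n\to1$. We obtain
\begin{align}\label{joint}
\big(|\varphi(0)|^2,\ \cQ\big)\eqd\big(S_0,\ \{R_j\}_{j\ge1}\big).
\end{align}

The law of $\cQ_a$ depends only on $|a|$, because $e^{i\theta}\varphi_a\eqd\varphi_{e^{i\theta}a}$. Conditioning on the first coordinate in \eqref{joint} thus proves the theorem for almost every $t=|a|^2$. Finally, both laws are weakly continuous in $t\ge0$. For $\cQ_{\sqrt t}$ this is Hurwitz's theorem. For $\{R_j\}$ it holds because each $R_j$ is continuous and increasing in $t$, and $R_j\to1$ when $t=0$. So the two laws agree for every $t\ge0$. \qed

\section{Precise large deviations for $N_q$}\label{sec:3}

In this section $s,t>0$ are fixed, $q=e^{-s/k}$ and $k\to\infty$. The positive constants $c,C$ do not depend on $k$ and may change from line to line. By \eqref{joint} and Lemma \ref{lem:ratio},
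\begin{align*}
G(y):=\E y^{N_q}=\prod\nolimits_{j\ge1}\big(1+(y-1)q^j\big).
\end{align*}

\subsection{The conditional moment generating function}
To leading order, conditioning multiplies $G$ by a fixed entire function.

\begin{lemma}\label{lem:taylor}
Uniformly for $y$ in any bounded subset of $\mathbb{C}$,
\begin{align*}
\E\big\{y^{N_q}\,\big|\,|\varphi(0)|^2=t\big\}=G(y)\big(ye^{t(1-y)}+O(1/k)\big)+O(C^k/k!).
\end{align*}
\end{lemma}

\begin{proof}
Put $x=y-1$. By \eqref{mgf} the left side is $e^tH(x,t)$, where
\begin{align*}
H(x,v)=\sum_{m\ge0}\frac{x^mq^{\binom m2}}{(q;q)_m}\,e^{-vq^{-m}},\qquad v\ge0 .
\end{align*}
Termwise differentiation gives $\partial_vH(x,v)=-H(x/q,v)$. Euler's identity, or \eqref{cdf} at $t=0$, gives $H(x,0)=\prod_{j\ge0}(1+xq^j)$. In particular $|H(x,v)|\le H(|x|,0)\le e^{|x|/(1-q)}$. Since $q^{-k}=e^s$ and $1/(1-q)=O(k)$, it follows that $|\partial_v^kH(x,v)|\le C^k$. Taylor's formula at $v=0$ now yields
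\begin{align*}
H(x,t)&=\sum_{n<k}\frac{(-t)^n}{n!}H(xq^{-n},0)+O(C^k/k!)\\
&=G(y)\sum_{n<k}\frac{(-t)^n}{n!}\prod_{j=0}^n(1+xq^{-j})+O(C^k/k!).
\end{align*}
For $j\le k$ we have $1+xq^{-j}=y+O(j/k)$, so the last product is $y^{n+1}+O(C^n/k)$. The sum over $n$ is therefore $ye^{-ty}+O(1/k)$.
\end{proof}

\subsection{Coefficient extraction: proof of Theorem \ref{thm:ld}}
What remains is the usual saddle-point estimate for a sum of independent Bernoulli variables. For deviation estimates in the unconditional case, compare \cite{FL,W}.

The function
\begin{align*}
g(\lambda)=\frac{\lambda}{1-e^{-\lambda}}=\Big(\int_0^1e^{-\lambda v}dv\Big)^{-1}
\end{align*}
maps $\mathbb{R}$ onto $(0,\infty)$, with $g'>0$ and $g(0)=1$. Let $\lambda$ solve $g(\lambda)=s$. Then $w=\lambda-s$ satisfies $w=-se^{-\lambda}=-g(-\lambda)$. So $we^w=-se^{-s}$, and $w<-1$ exactly when $s<1$. This shows that $z_s=e^\lambda$.

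We work on the circle $y=e^{\lambda+i\theta}$, $|\theta|\le\pi$, and need two estimates for $G$. First,
\begin{align*}
|1+(y-1)q^j|^2=\big(1+(z_s-1)q^j\big)^2-2z_sq^j(1-q^j)(1-\cos\theta).
\end{align*}
Every factor of $|G(y)|$ is thus largest at $\theta=0$. The $k$ factors with $k<j\le2k$ have $q^j\in[e^{-2s},e^{-s}]$, so
\begin{align}\label{global}
|G(y)|\le G(z_s)\,e^{-ck\theta^2},\qquad|\theta|\le\pi .
\end{align}

Second, let $|\theta|\le\pi/2$ and $f(v)=\log(1+(y-1)e^{-v})$. Then $f''(v)=O(e^{-v})$ for $v\ge0$, uniformly in $\theta$, and $\int_0^\infty f(v)\,dv=-\Li_2(1-y)$. The trapezoidal rule gives
\begin{align*}
\sum_{j\ge1}f(js/k)=-\frac ks\Li_2(1-y)-\frac12\log y+O(1/k).
\end{align*}
With $\Phi(\zeta)=\zeta+s^{-1}\Li_2(1-e^\zeta)$, this says that
\begin{align}\label{local}
G(y)\,y^{-k}=y^{-1/2}e^{-k\Phi(\lambda+i\theta)}\big(1+O(1/k)\big),\qquad|\theta|\le\pi/2 .
\end{align}
Since $\Phi'=1-g/s$, we have $\Phi(\lambda+i\theta)=\Psi(s)+\frac12b\theta^2+O(\theta^3)$, where
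\begin{align*}
b=\frac{g'(\lambda)}{g(\lambda)}=\frac{z_s-s}{z_s\log z_s}=\frac1{2z_sA(s)^2}>0\qquad(b=\tfrac12\text{ when }s=1).
\end{align*}

Let $\psi(y)=1$ in the unconditional case and $\psi(y)=ye^{t(1-y)}$ in the conditional case. By Cauchy's formula and Lemma \ref{lem:taylor}, the probability that $N_q=k$ is in both cases
\begin{align*}
\frac1{2\pi}\int_{-\pi}^{\pi}\big(\psi(y)+O(1/k)\big)\,G(y)\,y^{-k}\,d\theta+O(C^k/k!).
\end{align*}
Fix a small $\delta>0$. By \eqref{global}, and \eqref{local} at $\theta=0$, the range $|\theta|>\delta$ and all the error terms, including the one in \eqref{local}, contribute $O(k^{-3/2}e^{-k\Psi(s)})$. The rest is a Laplace integral whose analytic phase and amplitude do not depend on $k$:
\begin{align*}
\frac1{2\pi}\int_{-\delta}^{\delta}\psi(y)\,y^{-1/2}e^{-k\Phi(\lambda+i\theta)}\,d\theta
=\frac{\psi(z_s)\,e^{-k\Psi(s)}}{\sqrt{2\pi kbz_s}}\big(1+O(1/k)\big).
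\end{align*}
Here the corrections of relative order $k^{-1/2}$ are odd in $\theta$ and integrate to zero. Since $2bz_s=A(s)^{-2}$ and $\psi(z_s)>0$, the two choices of $\psi$ give \eqref{ld1} and \eqref{ld2}. \qed

\end{document}
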